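\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\D}{\mathcal{D}}
\newcommand{\fd}{\mathcal{D}_{\mathcal{F}}}
\newcommand{\hr}[1]{h_{\overrightarrow{#1}}}
\newcommand{\hl}[1]{h_{\overleftarrow{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\parhead}[1]{\smallskip\noindent\textbf{\sffamily #1}}

\title{Simpler Fr\'echet distance queries for segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of storing a planar polygonal curve $P$ with $n$ vertices so
that its exact Fr\'echet distance to a query segment can be found quickly. We give
a short proof of the three main theorems of Buchin, van der Hoog, Ophelders,
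Schlipf, Silveira, and Staals (ESA 2022), with smaller data structures in each
case. For horizontal segments we obtain $O(\log n)$ query time with $O(n)$ space,
and $O(\log^3 n)$ query time for subcurves with $O(n\log n)$ space. Both results
rest on one exchange property: when the query line moves up, the competing
vertices that determine the distance move down. For segments of any orientation
and any $k\in[1..n]$, we answer subcurve queries in $O((n/k)\log^2 n)$ time with
$O(n^{1+\eps}k^3)$ space.
\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves while respecting the order of their
points, which makes it a standard measure for trajectories. Computing it for a
curve with $n$ vertices and a single segment takes $O(n\log n)$ time~\cite{AG}.
Curve simplification and trajectory search compare many segments with parts of the
same curve, so it pays to preprocess that curve. This paper is about doing so as
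simply as possible when the answers must be exact.

\parhead{Related work.}
Driemel and Har-Peled~\cite{DH} answer segment queries approximately with
near-linear space. De Berg, Mehrabi, and Ophelders~\cite{BMO} gave an exact
structure of quadratic size for horizontal segments. Gudmundsson et
al.~\cite{GRSW} extended it to subcurves with arbitrary endpoints by nested
parametric searches.

The closest work is that of Buchin et al.~\cite{B+}, who prove three theorems.
For horizontal segments they need $O(n\log n)$ space and $O(\log n)$ query time
for the whole curve, and $O(n\log^2 n)$ space and $O(\log^3 n)$ query time for
subcurves. Both structures are built in $O(n\log^2 n)$ time. For arbitrary segments
they need $O(nk^{3+\eps}+n^2)$ space and preprocessing time, and $O((n/k)\log^2 n)$
query time, plus $O(\log^4 n)$ for subcurves. We know of no other proof of these
bounds. Later work treats different questions. Cheng and Huang~\cite{CH} allow
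query curves with several vertices, using far more space, and Aronov et
al.~\cite{AFKR} simplify a curve onto a query line under the discrete Fr\'echet
distance.

\parhead{Problem statement \& our results.}
The Fr\'echet distance $\fd(P,Q)$ of curves $P,Q\colon[0,1]\to\mathbb{R}^2$ is the
infimum of $\max_z\|P(\alpha(z))-Q(\beta(z))\|$ over nondecreasing surjections
$\alpha,\beta\colon[0,1]\to[0,1]$. Throughout, $P$ is polygonal with $n$ vertices,
and $P[s,t]$ is its part from $s$ to $t$. As in~\cite{B+}, no two vertices share an
$x$- or a $y$-coordinate, query points $s,t$ come with the edges that contain them,
and algebraic problems of constant size take constant time.

\begin{theorem}\label{thm:one}
In $O(n\log^2 n)$ time, $P$ can be stored in $O(n)$ space so that
$\fd(P,\overline{ab})$ can be computed in $O(\log n)$ time for any horizontal
segment $\overline{ab}$.
\end{theorem}

\begin{theorem}\label{thm:two}
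In $O(n\log^2 n)$ time, $P$ can be stored in $O(n\log n)$ space so that
$\fd(P[s,t],\overline{ab})$ can be computed in $O(\log^3 n)$ time for any
horizontal segment $\overline{ab}$ and any points $s,t$ on $P$.
\end{theorem}

\begin{theorem}\label{thm:three}
Fix $\eps>0$ and let $k\in[1..n]$. With $O(n^{1+\eps}k^3)$ time and space, $P$ can
be stored so that $\fd(P[s,t],\overline{ab})$ can be computed in $O((n/k)\log^2 n)$
time for any segment $\overline{ab}$ and any points $s,t$ on $P$.
\end{theorem}

Theorems~\ref{thm:one} and~\ref{thm:two} each save a logarithmic factor in space
over~\cite{B+}. Theorem~\ref{thm:three} implies the third result there: for
$\eps\le1$, the quantity $n^{1+\eps/4}k^3$ is at most $nk^{3+\eps}$ if
$k\ge n^{1/4}$, and at most $n^2$ otherwise.

From~\cite{B+} we keep the distance functions of halflines, the recursive halving
of $P$, and the search for the crossing of two monotone functions. We prove all that
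we need about them. The proof in~\cite{B+} goes on to invoke an algorithm for
furthest segment Voronoi diagrams~\cite{PD}, to trace the bisector of two such
diagrams, and to quote a complexity bound from~\cite{BMO}. We replace these steps by
deletions from a sorted list and by the exchange property, which we believe is new.
Apart from textbook facts, Theorems~\ref{thm:one} and~\ref{thm:two} then use only
persistent search trees. For Theorem~\ref{thm:three} we use bivariate envelopes and
parametric search, as~\cite{B+} does, but one flat decomposition replaces its
separate constructions for whole curves, subcurves, and the tradeoff.

\section{Global approach}

Until Section~\ref{sec:arb}, the segment $\overline{ab}$ lies at height $y$ and
$x_a\le x_b$. The other case is handled by storing a mirror image of $P$. A
\emph{range} is a set of consecutive vertices, and $p\preceq q$ means that $p$
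equals $q$ or comes before it on $P$.

Write $z_+=\max\{z,0\}$. The distances from $(x,y)$ to the rightward and leftward
halflines at $p$ are
\[
\hr p(x,y)=\sqrt{(y-y_p)^2+(x_p-x)_+^2},\qquad
\hl p(x,y)=\sqrt{(y-y_p)^2+(x-x_p)_+^2}.
\]
For a set $S$, let $\hr S$ and $\hl S$ be their maxima over $p\in S$. Define
\[
\delta_{pq}(y)=\min_x\max\{\hr p(x,y),\hl q(x,y)\}.
\]
For a set $\Pi$ of ordered pairs of vertices, let $\D^\Pi$ be the maximum of
$\delta_{pq}$ over $\Pi$. We use $\Pi=S\times T$ for disjoint sets $S,T$, and
$\Pi=\{(p,q)\in V\times V: p\preceq q\}$ for a range $V$. In the second case we
write $\D^V$. All these functions are $1$-Lipschitz.

For $r\ge|y-y_p|$, the disk of radius $r$ around $p$ meets the line at height $y$
in the interval with ends
\[
L_p(y,r)=x_p-\sqrt{r^2-(y-y_p)^2},\qquad R_p(y,r)=x_p+\sqrt{r^2-(y-y_p)^2}.
\]
Directly from the definitions,
\begin{equation}\label{eq:LR}
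\hr p(x,y)\le r\iff L_p\le x,\qquad
\hl q(x,y)\le r\iff x\le R_q,\qquad
\delta_{pq}(y)\le r\iff L_p\le R_q,
\end{equation}
where each right-hand side includes the existence of the intervals in it.

The next formula is due to de Berg et al.~\cite{BMO}, in the notation
of~\cite{B+}. It is the familiar view of the Fr\'echet distance as stabbing disks in
order~\cite{GHMS}. In our version $s$ and $t$ occur only in the first two terms, so
endpoints inside edges will need no further attention.

\begin{lemma}\label{lem:formula}
Let $V$ be the range of vertices on $P[s,t]$. Then, with the last three terms
omitted if $V$ is empty,
\[
\fd(P[s,t],\overline{ab})=\max\{\|s-a\|,\ \|t-b\|,\ \hl V(a),\ \hr V(b),\ \D^V(y)\}.
\]
\end{lemma}

\begin{proof}
The distance is at most $r$ if and only if $\|s-a\|\le r$, $\|t-b\|\le r$, and there
are numbers $\xi_p\in[L_p,R_p]\cap[x_a,x_b]$ that are nondecreasing along $V$.
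Indeed, a matching provides such numbers, and conversely linear interpolation
between them stays within distance $r$ by convexity. The smallest possible choice of
$\xi_q$ is the maximum of $x_a$ and all $L_p$ with $p\preceq q$. It works exactly
when $x_a\le R_q$, $L_p\le x_b$, and $L_p\le R_q$ for all $p\preceq q$ in $V$. Now
apply~\eqref{eq:LR}.
\end{proof}

We call $\hl V(a)$ and $\hr V(b)$ the \emph{Hausdorff term}, and $\D^V(y)$ the
\emph{backward pair term}. The functions that make up the latter have a simple shape.

\begin{observation}\label{obs:shape}
Suppose $\delta_{pq}(y)$ exceeds its trivial lower bound $\max\{|y-y_p|,|y-y_q|\}$.
Then $L_p=R_q$ at $(y,\delta_{pq}(y))$, and $y$ lies in a bounded interval that
depends only on $p$ and $q$. Moreover, $\delta_{pq}(y)^2$ is given by a quadratic
polynomial in $y$, and different pairs have different polynomials.
\end{observation}

\begin{proof}
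If $L_p<R_q$, the radius could be decreased. So $L_p=R_q$, and this abscissa lies
strictly between $x_q$ and $x_p$, with $x_q<x_p$. Write $(p-q)/2=(w,v)$ and
$\bar y=(y_p+y_q)/2$. The point $(L_p,y)$ is on the bisector of $p$ and $q$, so its
horizontal offset from their midpoint is $-(y-\bar y)v/w$. This is less than $w$ in
absolute value, which bounds $y$ because $v\ne0$. By Pythagoras,
$\delta_{pq}(y)^2=(1+v^2/w^2)((y-\bar y)^2+w^2)$. The polynomial determines
$\bar y$, $w$, and $|v|$, hence the two heights, hence the pair.
\end{proof}

If a range $V$ consists of a range $S$ followed by a range $T$, then
\begin{equation}\label{eq:split}
\D^V=\max\{\D^S,\ \D^T,\ \D^{S\times T}\}.
\end{equation}
Our plan is as follows. The structure for the Hausdorff term also evaluates
$\D^{S\times T}$ at one height in logarithmic time. The exchange property shows that
linearly many evaluations reveal the whole function $\D^{S\times T}$, and also that
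$\D^V$ has linear complexity. Then~\eqref{eq:split} yields $\D^V$ by divide and
conquer.

\section{Horizontal queries}

\subsection{The Hausdorff term}

We use persistent search trees in the following form~\cite{ST}. Take $N$ noncrossing
arcs of constant complexity, each horizontal or strictly $y$-monotone, and cut the
plane into horizontal slabs at their endpoints. In $O(N\log N)$ time and $O(N)$ space
one can store, for every slab, a balanced search tree on the arcs that cross it.

The subdivision built below is the furthest segment Voronoi diagram
of~\cite{B+}. We get it by deleting points from a list, in the spirit of Skyum's
algorithm for furthest point diagrams~\cite{Sk}.

\begin{lemma}\label{lem:rays}
In $O(m\log m)$ time, a set $S$ of $m$ vertices can be stored in $O(m)$ space so that,
given $y$, we can access in $O(\log m)$ time a balanced search tree whose keys cut the
$x$-axis into intervals, on each of which one known point of $S$ attains
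$\hr S(\cdot,y)$. Each key is computed in $O(1)$ time. In particular, $\hr S$ can be
evaluated in $O(\log m)$ time. The same holds for $\hl S$.
\end{lemma}

\begin{proof}
Write $h_p$ for $\hr p$. For fixed $x$, the function $y\mapsto h_p(x,y)^2-y^2$ is a line
of slope $-2y_p$. We maintain the upper envelope of these lines as $x$ grows from
$-\infty$ to $\infty$.

Let $y_u<y_p<y_v$. Say that $p$ is \emph{exposed} between $u$ and $v$ at $x$ if
$h_p(c)>\max\{h_u(c),h_v(c)\}$ for some $c=(x,y)$. Then $x<x_p$, since otherwise
$h_p(c)=|y-y_p|\le\max\{|y-y_u|,|y-y_v|\}$. Moving $c$ straight away from $p$ therefore
raises $h_p$ at unit speed, and $h_u,h_v$ at no greater speed. So $p$ is exposed at all
smaller abscissae too. Thus it is exposed exactly for $x<\tau$, for some
$\tau\in[-\infty,x_p]$ computable in $O(1)$ time.

Keep $S$ in a list sorted by height, and delete an inner point as soon as it is not
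exposed between its current neighbors. With a priority queue on the values $\tau$, this
takes $O(m\log m)$ time. A deleted point never again exceeds both of those neighbors, so
the list always has the same envelope as $S$. Its lines are sorted by slope and each
inner line rises above both neighbors somewhere, so they all appear on the envelope, in
order.

Hence ties for the maximum occur only on the curves $h_u=h_v$, each taken over the
$x$-interval during which $u$ and $v$ are neighbors. These curves do not cross. There are
fewer than $2m$ of them, since a deletion creates one new pair of neighbors. Each is part
of the graph
\[
y=\frac{y_u+y_v}{2}+\frac{(x_v-x)_+^2-(x_u-x)_+^2}{2(y_v-y_u)},
\]
which consists of a straight and a parabolic piece, both strictly monotone, and a
horizontal piece. Store the pieces in a persistent search tree, each labeled with the
maximizers on its two sides. (In a slab without arcs, the maximizer is the highest or the
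lowest point.) By continuity, the tree of a slab is also valid on its boundary.
\end{proof}

\subsection{The backward pair term}

We first evaluate $\D^{S\times T}$ at one height, by the simultaneous search
of~\cite{B+}.

\begin{lemma}\label{lem:cross}
Given the structures of Lemma~\ref{lem:rays} for $S$ and $T$, we can find
$\D^{S\times T}(y)$, and a pair that attains it, in $O(\log(|S|+|T|))$ time.
\end{lemma}

\begin{proof}
The function $f=\hr S(\cdot,y)$ is nonincreasing, $g=\hl T(\cdot,y)$ is nondecreasing, and
both are continuous and unbounded. So there is an $x^*$ such that $f(x)>g(x)$ exactly for
$x<x^*$, and $f(x^*)=g(x^*)$. Taking $x=x^*$ shows that no pair has $\delta_{pq}(y)>f(x^*)$.
If $p$ attains $f(x^*)$ and $q$ attains $g(x^*)$, then $\delta_{pq}(y)=f(x^*)$ by the
monotonicity of $\hr p$ and $\hl q$. It therefore suffices to find such $p$ and $q$.

We locate $x^*$ in both trees. Let $\xi$ and $\zeta$ be the current keys for $f$ and $g$; the
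labels give $f(\xi)$ and $g(\zeta)$. If $f(\xi)>g(\zeta)$, then $f>g$ at $\min\{\xi,\zeta\}$,
so $x^*>\min\{\xi,\zeta\}$. Otherwise $f\le g$ at $\max\{\xi,\zeta\}$, so
$x^*\le\max\{\xi,\zeta\}$. Either way we descend in one tree. When one search ends, we know
its function on an interval containing $x^*$, and can compare each remaining key with $x^*$
in $O(1)$ time.
\end{proof}

\subsubsection{The exchange property}

The geometric core of the proof is the following Monge-type inequality.

\begin{lemma}\label{lem:exchange}
Let $y_p<y_{p'}$, and let $U$ be a $1$-Lipschitz function with
$U(y)\ge\max\{|y-y_p|,|y-y_{p'}|\}$. Evaluated at $(y,U(y))$, both $L_p-L_{p'}$ and
$R_{p'}-R_p$ are strictly increasing in $y$.
\end{lemma}

\begin{proof}
Let $y^\pm=y\pm U(y)$ and $\omega(\eta)=\sqrt{(y^+-\eta)(\eta-y^-)}$, so that
$L_p=x_p-\omega(y_p)$ and $R_p=x_p+\omega(y_p)$. Up to constants, both differences equal
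\[
\omega(y_{p'})-\omega(y_p)=\int_{y_p}^{y_{p'}}\frac12\Bigl(\rho-\frac1\rho\Bigr)\,d\eta,
\qquad\text{where }\rho=\sqrt{\frac{y^+-\eta}{\eta-y^-}}.
\]
When $y$ grows, neither $y^+$ nor $y^-$ decreases, and at least one increases. So $\rho$
increases for every $\eta$ in $(y_p,y_{p'})$.
\end{proof}

For a set $\Pi$ of pairs, let $y_{\min}$ and $y_{\max}$ be the extreme heights of its
vertices, and put $W(y)=\max\{y_{\max}-y,\ y-y_{\min}\}$. Then $\D^\Pi\ge W$. A pair
$(p,q)\in\Pi$ is \emph{critical} at $y$ if $\delta_{pq}(y)=\D^\Pi(y)>W(y)$.

\begin{corollary}\label{cor:down}
Let $(p,q)$ be critical at $y$, and $(p',q')$ at $y'>y$. If $(p',q)$ and $(p,q')$ also
belong to $\Pi$, then $y_{p'}\le y_p$ and $y_{q'}\le y_q$.
\end{corollary}

\begin{proof}
By~\eqref{eq:LR} and Observation~\ref{obs:shape}, we have $L_{p'}\le R_q=L_p\le R_{q'}$ at
$(y,\D^\Pi(y))$, and $L_p\le R_{q'}=L_{p'}\le R_q$ at $(y',\D^\Pi(y'))$. So neither
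$L_p-L_{p'}$ nor $R_{q'}-R_q$ increases from $y$ to $y'$. Apply Lemma~\ref{lem:exchange} with
$U=\D^\Pi$.
\end{proof}

\subsubsection{Computing the envelope}

We recover all of $\D^{S\times T}$ by testing a guess at its breakpoints. This is the method
of Eisner and Severance~\cite{ES} for envelopes of lines. Lemma~\ref{lem:exchange} makes it
valid for our curved functions.

\begin{lemma}\label{lem:probe}
Let $m=|S|+|T|$. In $O(m\log m)$ time we can compute a description of $\D^{S\times T}$ with
$O(m)$ pieces.
\end{lemma}

\begin{proof}
Write $X=\D^{S\times T}$, and build the structures needed for Lemma~\ref{lem:cross}. We keep a
sorted list of heights, each with a pair that is critical there. The list starts empty and
cuts $\mathbb{R}$ into \emph{gaps}. For a gap, let $U\le X$ be the maximum of $W$ and the
functions $\delta_{pq}$ of the at most two pairs at its ends. Evaluate $X$ at the $O(1)$
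breakpoints of $U$ in the gap. If $X>U$ at one of them, insert that height with a pair attaining
$X$, and process the two new gaps. Otherwise output $U$ on the gap.

By Corollary~\ref{cor:down}, neither vertex of the pair ever moves up along the list. Adjacent
pairs differ, since the newer one exceeded the older one where it was inserted. So the list
has fewer than $m$ entries, which gives both bounds.

It remains to show that $X\le U$ on each output piece. We know that $X=U$ at its finite ends.
If $U=y_{\max}-y$ on the piece, then its upper end is finite, and $X\le U$ because $X$ is
$1$-Lipschitz. The case $U=y-y_{\min}$ is symmetric. Otherwise $U=\delta_{pq}>W$ inside the
piece. By Observation~\ref{obs:shape} the piece is bounded and $L_p=R_q$ at $(y,U(y))$
throughout it. At both ends we have $X=U$, and hence
\[
L_{p'}\le L_p=R_q\le R_{q'}\qquad\text{for all }p'\in S,\ q'\in T.
\]
By Lemma~\ref{lem:exchange}, the differences $L_p-L_{p'}$ and $R_{q'}-R_q$ are monotone along
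$U$, so these inequalities hold on the whole piece. Thus $X\le U$ by~\eqref{eq:LR}.
\end{proof}

Next we bound the complexity of $\D^V$. That it is linear in the number of contributing pairs
is known from~\cite{BMO}, and we include a short proof. The linear bound on that number is new.

\begin{lemma}\label{lem:linear}
For a range $V$ of $m$ vertices, $\D^V$ has $O(m)$ pieces.
\end{lemma}

\begin{proof}
For any $1$-Lipschitz function $F$, the set where $F>W$ is an interval, because $F(y)+y$ is
nondecreasing and $F(y)-y$ is nonincreasing. So there are just two pieces with $\D^V=W$. Cut the
interval between them into maximal pieces on which one pair is critical. In each piece choose a
height at which no other pair is critical, as Observation~\ref{obs:shape} allows.

\emph{At most $3m$ pairs occur.} Among the occurring pairs, mark for each $p$ the pair $(p,q)$
whose $q$ comes last on $P$. Mark for each $q$ the two pairs $(p,q)$ with highest and with lowest
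$p$. Suppose that $(p,q)$ is unmarked. Then some $(p,q')$ occurs with $q'$ after $q$. Also, pairs
$(p',q)$ occur with $p'$ above $p$ and with $p'$ below $p$, so we can choose $p'$ such that
$y_p-y_{p'}$ and $y_{q'}-y_q$ have opposite signs. Since $p\preceq q$ and
$p'\preceq q\preceq q'$, Corollary~\ref{cor:down} applies to $(p,q')$ and $(p',q)$. It says that
the signs agree, a contradiction.

\emph{No two pairs alternate as $A,B,A,B$.} Suppose they do, at chosen heights
$y_1<y_2<y_3<y_4$. Then $\delta_A=\delta_B$ somewhere in each of the three intervals between
these heights. By the first sentence of the proof, $\delta_A>W$ on $[y_1,y_3]$ and $\delta_B>W$
on $[y_2,y_4]$, so all three common values exceed $W$. By Observation~\ref{obs:shape}, two
different quadratic polynomials then agree at three points, which is impossible.

A sequence on $N$ symbols with no equal neighbors and no such alternation has length at most
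$2N-1$~\cite{DS}. So there are $O(m)$ pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Halve the vertex sequence recursively. At a node with a range $V$ of $m$ vertices and halves $S$
and $T$, compute $\D^{S\times T}$ by Lemma~\ref{lem:probe}. Obtain $\D^V$ from~\eqref{eq:split} by
merging three sorted lists of $O(m)$ pieces and fusing equal neighbors. Lemma~\ref{lem:linear} keeps
the result at $O(m)$ pieces. A node takes $O(m\log m)$ time, so the total is $O(n\log^2 n)$. For the
root only, keep $\D^V$ in a sorted array, and keep the two structures of Lemma~\ref{lem:rays}. This
takes $O(n)$ space and gives every term of Lemma~\ref{lem:formula} in $O(\log n)$ time.
\end{proof}

\subsection{Querying for subcurves}

For subcurves it is enough to keep what the recursion has already computed.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Keep the array and the two structures at every node. This takes $O(n)$ space per level. The range
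$V$ of Lemma~\ref{lem:formula} splits into $O(\log n)$ node ranges $V_1,V_2,\dots$, in order along
$P$. The Hausdorff term is the maximum of those of the $V_i$. By~\eqref{eq:split}, $\D^V(y)$ is the
maximum of all $\D^{V_i}(y)$ and all $\D^{V_i\times V_j}(y)$ with $i<j$. These are $O(\log^2 n)$
values, and each takes $O(\log n)$ time by binary search or by Lemmas~\ref{lem:rays}
and~\ref{lem:cross}.
\end{proof}

\section{Arbitrary orientation queries}\label{sec:arb}

Let $\ell$ be a directed line that passes through $a$ and then $b$. We read all definitions in a
rotated frame in which $\ell$ is horizontal and points right, and write $\delta_{pq}(\ell)$ and
$\D^\Pi(\ell)$. Lemma~\ref{lem:formula} and the first paragraph of the proof of
Lemma~\ref{lem:cross} do not use distinct coordinates, so they hold in every frame.

We use range trees of constant depth, as in Bentley and Maurer~\cite{BM}. On a sequence of $m$ items,
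build a balanced tree of degree $\lceil m^{\eps/2}\rceil$. Call a range \emph{canonical} if it consists
of the items below some consecutive children of a node. Every item lies in $O(m^\eps)$ canonical ranges,
and every range can be split into $O(1)$ of them in $O(\log m)$ time.

\subsection{The Hausdorff term}

As in~\cite{B+}, we reduce to furthest point queries on a part of the convex hull.
Lemma~\ref{lem:rays} already answers these.

\begin{lemma}\label{lem:hull}
With $O(n^{1+\eps})$ time and space, $P$ can be stored so that, given $\ell$, a range $V$, and a point
$c$, vertices attaining $\hr V(c)$ and $\hl V(c)$ can be found in $O(\log n)$ time. The query depends on
$c$ only through signs of polynomials of constant degree.
\end{lemma}

\begin{proof}
By splitting $V$ we may assume that it is canonical, and we store its convex hull. The value $\hr p(c)$
equals the distance from $p$ to the leftward halfline at $c$. This is convex in $p$, so a hull vertex
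attains the maximum. If $p$ is not right of $c$, the value is a vertical distance, and the highest or the
lowest hull vertex does at least as well. For all other hull vertices the value is $\|p-c\|$. They are
consecutive on the hull, and binary search finds them and the two extreme vertices.

These consecutive vertices split into $O(1)$ canonical ranges of the sequence of hull vertices. For every
such canonical range we store both structures of Lemma~\ref{lem:rays}, built in the original frame. In any
frame $\|p-c\|=\max\{\hr p(c),\hl p(c)\}$, so one of the two reports the point furthest from $c$. We return
the best of the $O(1)$ candidates, and treat $\hl V$ symmetrically. Every test that involves $c$ compares
squared distances or places $c$ relative to a line or a parabola. The preprocessing takes
$O(n^{1+2\eps}\log n)$ time, and we rescale $\eps$.
\end{proof}

\subsection{The backward pair term}

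Pairs from two different ranges are handled by parametric search~\cite{Me}, again following~\cite{B+}.

\begin{lemma}\label{lem:param}
With the structure of Lemma~\ref{lem:hull}, $\D^{S\times T}(\ell)$ can be computed in $O(\log^2 n)$ time
for any disjoint ranges $S$ and $T$.
\end{lemma}

\begin{proof}
Let $f$, $g$, and $x^*$ be as in the proof of Lemma~\ref{lem:cross}. We can decide whether $x<x^*$ in
$O(\log n)$ time by evaluating $f(x)$ and $g(x)$. Simulate these two evaluations at a point just left of
the unknown $x^*$. Each of their $O(\log n)$ tests asks for the sign of a polynomial of constant degree in
$x$, and we resolve it by comparing the roots with $x^*$. We obtain $p$ and $q$ that attain $f$ and $g$
just left of $x^*$, and hence at $x^*$. Then $\D^{S\times T}(\ell)=\delta_{pq}(\ell)$.
\end{proof}

For pairs within a short range we use the same general theorem as~\cite{B+}. The upper envelope of $N$
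bivariate semialgebraic functions of constant description complexity can be built with $O(N^{2+\eps})$
time and space, and then evaluated in $O(\log N)$ time by point location~\cite{Sh,ASS}. Describe a
directed line by its slope and intercept with respect to one of the two axes, and one of its two
directions. In each of these four charts, $\delta_{pq}$ is such a function. So for a range $V$ of $m$
vertices, $O(m^{4+\eps})$ time and space allow us to evaluate $\D^V(\ell)$ in $O(\log m)$ time.

\subsection{Trading space for query time}

Since Lemma~\ref{lem:param} accepts arbitrary ranges, one scan along the subcurve suffices.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Store the structure of Lemma~\ref{lem:hull}, and the envelope $\D^V$ of every canonical range $V$ with
at most $k$ vertices. The time and space for the envelopes are bounded by
\[
\sum_V O(|V|^{4+\eps})\le O(k^{3+\eps})\sum_V|V|=O(n^{1+2\eps}k^3),
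\]
and we rescale $\eps$. For a query, let $V$ be the range of Lemma~\ref{lem:formula}.
Lemma~\ref{lem:hull} gives the Hausdorff term. Cut $V$ into at most $\lceil n/k\rceil$ ranges of at most
$k$ vertices, and split each into $O(1)$ canonical ranges. Call the resulting ranges $V_1,V_2,\dots$, in
order along $P$. By~\eqref{eq:split}, $\D^V(\ell)$ is the maximum of the values $\D^{V_j}(\ell)$ and
$\D^{(V_1\cup\dots\cup V_{j-1})\times V_j}(\ell)$. There are $O(n/k)$ of them, and each takes
$O(\log^2 n)$ time, from a stored envelope or by Lemma~\ref{lem:param}.
\end{proof}

\section{Concluding remarks}

For a fixed orientation, the exchange property gives both the construction of the backward pair term and
its linear complexity. We do not know whether the preprocessing time can be lowered to $O(n\log n)$. For
varying orientations we still take the envelope of all pairs in a short range, so the problem raised
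in~\cite{B+} of going well below $n^4$ space with polylogarithmic query time remains open. An exchange
property for rotating lines would be a natural first step.

\end{document}
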